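\documentclass[12pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\dv}{\operatorname{div}}
\begin{document}
\pagestyle{plain}

\title{An elementary proof of the asymptotics\\ of polybalanced metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mabuchi showed that asymptotic relative Chow-stability yields polybalanced
metrics $\omega_m$ with weights $1+O(1/m)$, and he described their Bergman
kernels up to $O(m^{n-2})$. We give an elementary proof of this theorem.
The sub-mean value inequality and multiplication of sections take the place of
the equivariant Riemann-Roch formula, test configurations and Futaki invariants.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives a simpler proof of Mabuchi's theorem \cite{M1} on the weights of
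polybalanced metrics. These metrics are to relative Chow-stability
(cf.~\cite{Sz}, \cite{AH}) what balanced metrics are to Chow-stability
(cf.~\cite{Zh}), and they serve to approximate extremal K\"ahler metrics
(cf.~\cite{M2}, \cite{ST}, \cite{Se}).

\medskip
Let $L$ be a very ample line bundle on a connected projective manifold $M$ of
dimension $n\geq 1$. Put
$$
V_m:=H^0(M,L^m),\qquad N_m:=\dim V_m,\qquad N'_m:=N_m/c_1(L)^n[M].
$$
The Hilbert polynomial gives $N'_m=m^n/n!+O(m^{n-1})$. Fix an algebraic torus
$T$ in the maximal connected linear algebraic subgroup of
$\operatorname{Aut}(M)$, and regard its Lie algebra $\mathfrak t$ as a space of
holomorphic vector fields. After replacing $T$ by a finite cover, we lift its
action to $L$. Then $T$ acts on sections by pull-back, so that we have
representations $\rho_m:\mathfrak t\to\End(V_m)$ and decompositions into weight
spaces
$$
V_m\;=\;\bigoplus_{k=1}^{\nu_m}V(\chi_k),\qquad n_k:=\dim V(\chi_k).
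$$

Let $h_m$ be a Hermitian metric for $L$, invariant under the maximal compact
subgroup $T_c$ of $T$, such that $\omega_m:=c_1(L;h_m)$ is K\"ahler. The weight
spaces are mutually orthogonal for the inner product
$$
(u,v)_{L^2}:=\int_M (u,v)_{h_m}\,\omega_m^n,\qquad u,v\in V_m.
\leqno{(1.1)}
$$
For an orthonormal basis $\{\sigma_{k,i}\}_i$ of $V(\chi_k)$, write
$B_{m,k}(\omega_m):=\sum_i|\sigma_{k,i}|^2_{h_m}$. One says that $\omega_m$ is
{\it polybalanced} with {\it weights} $\gamma_{m,k}>0$ when the function
$$
B^{\circ}_m(\omega_m):=\sum_{k}\gamma_{m,k}\,B_{m,k}(\omega_m)
\leqno{(1.2)}
$$
is constant. The Bergman kernel of $\omega_m$ is the unweighted sum
$B^{\bullet}_m(\omega_m):=\sum_kB_{m,k}(\omega_m)$. The result to be proved is
the following.

\medskip\noindent
{\bf Theorem A} (Mabuchi \cite{M1}){\bf :}
{\em Let $(M,L)$ be asymptotically Chow-stable relative to $T$. Then the class
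$c_1(L)_{\mathbb R}$ contains polybalanced metrics $\omega_m$, $m\gg1$, whose
weights satisfy
$$
|\gamma_{m,k}-1|\;\leq\;C_1/m
\leqno{(1.3)}
$$
with $C_1$ independent of $k$ and $m$. Furthermore,
$$
B^{\bullet}_m(\omega_m)\;=\;N'_m+f_m\,m^{n-1}+O(m^{n-2})
\leqno{(1.4)}
$$
uniformly on $M$, where the functions $f_m\in C^{\infty}(M)_{\mathbb R}$ are
uniformly bounded, and $i_{X_m}\omega_m=\sqrt{-1}\,\bar\partial f_m$ for some
$X_m\in\mathfrak t$.}

\medskip
From \cite{M1} we keep the plan of minimizing the Chow norm and testing the
resulting equation against the vector field which it produces. The
simplification lies in the estimate (1.3). In \cite{M1}, Section 4, this rests
on several outside results: the Futaki-Mabuchi bilinear form, the equivariant
Riemann-Roch asymptotics of $\Tr(XY)$, an earlier bound for weights, the behavior
of the Chow norm along automorphisms, the expression of its slope by a
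Donaldson-Futaki invariant, and the identification of the latter with the
classical Futaki invariant. None of these is used here. An integration by parts
expresses $\sum_k n_k(\gamma_{m,k}-1)^2$ as an integral involving one fixed
metric. We bound it from above by the sub-mean value inequality, and from below
by multiplying sections by powers of two elements of $V_1$. Apart from the
Hilbert polynomial, the only result quoted in the proof of Theorem A is Zhang's
formula (2.2), which concerns a single value of $m$.

Section 3 is a short form of a known argument (cf.~\cite{M1}, \cite{AH},
\cite{Ti}). In Section 4, the trace formula (4.3) is essentially Hashimoto's
(\cite{H}, Theorem 1.5). The idea of combining a local upper bound for the Bergman
kernel with a dimension count is taken from Berman \cite{B}, Section 2. The lower
bound (4.8) is a finite-dimensional analogue of familiar comparisons between
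the width and the moments of a Duistermaat-Heckman measure (cf.~\cite{BHJ}).
All three are proved below.

If one also quotes the second term of the Bergman kernel expansion, the same
argument recovers the corollary in \cite{M1}.

\medskip\noindent
{\bf Corollary B:}
{\em If, in Theorem A, the Futaki character $\mathcal F_1$ is zero on
$\mathfrak t$, then $\gamma_{m,k}=1+O(1/m^2)$ and
$B^{\bullet}_m(\omega_m)=N'_m+O(m^{n-2})$.}

\section{Relative Chow-stability and the Chow norm}

We view $\mathfrak t$ inside $\mathfrak{sl}(V_m)$ through the traceless part of
$\rho_m$. Let $\mathfrak t^{\perp}$ be its orthogonal complement, for the trace
form $\Tr(AA')$, among the traceless endomorphisms which are scalar on every
$V(\chi_k)$. Since $\mathfrak t$ is spanned by elements with real eigenvalues,
this is also the Hermitian complement used in \cite{M1}. With $T^{\perp}$ the
corresponding torus, put
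$$
G_m:=T^{\perp}\cdot\prod_k\operatorname{SL}(V(\chi_k)),\qquad
E_m:=\bigoplus_k\End(V(\chi_k)).
$$
The Lie algebra $\mathfrak g_m$ of $G_m$ is thus the orthogonal complement of
$\mathbb C\id+\rho_m(\mathfrak t)$ in $E_m$. The trace form is nondegenerate on
$E_m$, and therefore
$$
\{\,\Gamma\in E_m\,;\,\Tr(A\Gamma)=0\text{ for all }A\in\mathfrak g_m\}
\;=\;\mathbb C\id+\rho_m(\mathfrak t).
\leqno{(2.1)}
$$
Let $d$ be the degree of $M$ in $\mathbb P^*(V_m)$, let
$W_m:=S^{d}(V_m)^{\otimes n+1}$, and let $0\neq\hat M_m\in W_m^*$ be the Chow
form of $M$.

\medskip\noindent
{\bf Definition.} We call $(M,L^m)$ {\it Chow-stable relative to $T$} when
$G_m\cdot\hat M_m$ is a closed subset of $W_m^*$. When this holds for all
$m\gg1$, we call $(M,L)$ {\it asymptotically Chow-stable relative to $T$}.

\medskip
We recall Zhang's formula (\cite{Zh}, (3.4.2); see also \cite{PS}, Lemma 3.1 and
Theorem 5). A basis $e_1,\dots,e_{N_m}$ of $V_m$ determines the {\it Chow norm}
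$\|\cdot\|_{\operatorname{CH}}$ on $W_m^*$. This function is continuous,
positive away from $0$ and homogeneous of degree one, hence proper. For
$g\in\operatorname{SL}(V_m)$, put $s_j:=ge_j$ and
$\Omega:=\frac{\sqrt{-1}}{2\pi}\partial\bar\partial\log\sum_j|s_j|^2$. Then for
$A\in\mathfrak{sl}(V_m)$ and real $t$,
$$
\frac{d}{dt}\Big|_{t=0}\log\|(e^{tA}g)^{-1}\cdot\hat M_m\|_{\operatorname{CH}}
\;=\;(n+1)\operatorname{Re}\int_M
\frac{\sum_j(As_j)\,\bar s_j}{\sum_j|s_j|^2}\;\Omega^n.
\leqno{(2.2)}
$$

\section{Polybalanced metrics for a fixed $m$}

Suppose that $(M,L^m)$ is Chow-stable relative to $T$, and choose the $e_j$ above
to be weight vectors. On the closed orbit $G_m\cdot\hat M_m$, the Chow norm
attains its minimum, say at $g^{-1}\cdot\hat M_m$ with $g\in G_m$. The sections
$s_j=ge_j$ are again weight vectors, so that the equation
$$
\sum_j|s_j|^2_{h_m}\;=\;N'_m
\leqno{(3.1)}
$$
defines a $T_c$-invariant metric $h_m$ for $L$, with K\"ahler form
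$\omega_m=\Omega/m$. Define $\Gamma\in\End(V_m)$ by
$$
\Gamma u:=\sum_j(u,s_j)_{L^2}\,s_j.
$$
Since the weight spaces are orthogonal, $\Gamma$ belongs to $E_m$. For
$A\in\mathfrak g_m$, applying (2.2) to $A$ and to $\sqrt{-1}A$ at the minimum
gives
$$
\Tr(A\Gamma)\;=\;\sum_j(As_j,s_j)_{L^2}\;=\;0.
$$
Hence $\Gamma\in\mathbb C\id+\rho_m(\mathfrak t)$ by (2.1). In particular,
$\Gamma$ acts on $V(\chi_k)$ by a scalar $\gamma_{m,k}$. For
$s_i\in V(\chi_k)$, comparing coefficients in $\Gamma s_i=\gamma_{m,k}s_i$ shows
that $(s_i,s_j)_{L^2}=\gamma_{m,k}\delta_{ij}$. Thus $\gamma_{m,k}>0$, the
sections $\gamma_{m,k}^{-1/2}s_i$ are orthonormal, and (3.1) reads
$B^{\circ}_m(\omega_m)=N'_m$. Integrating (3.1), we also get $\Tr\Gamma=N_m$.
We have proved the following (cf.~\cite{M1}, Theorem C and (3.7)).

\medskip\noindent
{\bf Theorem C:}
{\em Let $(M,L^m)$ be Chow-stable relative to $T$. Then there are a polybalanced
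metric $\omega_m$ with $B^{\circ}_m(\omega_m)=N'_m$ and a vector field
$Y_m\in\mathfrak t$ such that
$$
\gamma_{m,k}-1\;=\;\lambda_k-c_m,
\leqno{(3.2)}
$$
where $\lambda_k$ is the eigenvalue of $\rho_m(Y_m)$ on $V(\chi_k)$, and
$c_m:=\sum_kn_k\lambda_k/N_m$.}

\section{The estimate of the weights}

In this section we prove (1.3), beginning with some classical formulas. Let
$Y\in\mathfrak t$, and let $h$ be any metric for $L$ such that
$\omega=c_1(L;h)$ is K\"ahler. In a local holomorphic frame $\ell$ for $L$, we
can write $|\ell|^2_h=e^{-\phi}$ and
$\rho_m(Y)(f\ell^m)=(Yf+maf)\,\ell^m$ with $a$ holomorphic. The function
$\theta_h:=a+Y\phi$ does not depend on the frame, and differentiation gives,
for $s\in V_m$,
$$
i_Y\omega=\tfrac{\sqrt{-1}}{2\pi}\,\bar\partial\theta_h,\qquad
(\rho_m(Y)s,s)_h=Y|s|_h^2+m\,\theta_h\,|s|_h^2.
\leqno{(4.1)}
$$
The number $\int_M\theta_h\,\omega^n$ is independent of $h$. Indeed, replacing
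$h$ by $he^{-t\psi}$ changes $\theta_h$ by $tY\psi$ and $\omega$ by
$t\frac{\sqrt{-1}}{2\pi}\partial\bar\partial\psi$. Contracting the equality
$\partial\psi\wedge\omega^n=0$ with $Y$ gives
$(Y\psi)\,\omega^n=n\,\partial\psi\wedge i_Y\omega\wedge\omega^{n-1}$.
By (4.1), the first variation of $\theta_h\,\omega^n$ is then the exact form
$-n\frac{\sqrt{-1}}{2\pi}\,d(\theta_h\,\partial\psi\wedge\omega^{n-1})$.

Now fix $h$, independently of $m$, and define $\dv Y$ by
$d(i_Y\omega^n)=(\dv Y)\,\omega^n$. Let $\|Y\|$ be the largest distance between
two eigenvalues of $\rho_1(Y)$. This is a norm on $\mathfrak t$, because the very
ampleness of $L$ forces $Y=0$ when $\rho_1(Y)$ is scalar. Since $\theta_h$ and
$\dv Y$ are linear in $Y$, we have
$$
|\theta_h|+|\dv Y|\;\leq\;C_2\,\|Y\|.
\leqno{(4.2)}
$$
Here and below, the $C_i$ are positive constants depending only on $(M,L)$, $T$
and $h$. For $m\gg 1$, we take $Y=Y_m$ as in Theorem C, and estimate
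$$
Q_m:=\sum_kn_k(\gamma_{m,k}-1)^2
$$
from both sides.

\medskip\noindent
{\em Step $1$: An identity.}
Let $\{\tau_j\}$ be an orthonormal basis of $V_m$ for the $L^2$ inner product of
$h$ and $\omega$, and put $B_m:=\sum_j|\tau_j|_h^2$. Summing (4.1) over the
$\tau_j$ and integrating by parts, we get
$$
\sum_kn_k\lambda_k\;=\;\Tr\rho_m(Y)\;=\;\int_M(m\theta_h-\dv Y)\,B_m\,\omega^n.
\leqno{(4.3)}
$$
Next apply (4.1) to $h_m$, and sum over the $\sigma_{k,i}$ with the weights
$\gamma_{m,k}$. As $B_m^{\circ}(\omega_m)=N'_m$ is constant,
$$
\sum_k\lambda_k\gamma_{m,k}\,B_{m,k}(\omega_m)\;=\;m\,N'_m\,\theta_{h_m}.
\leqno{(4.4)}
$$
Integrating (4.4) against $\omega_m^n$ gives
$\sum_kn_k\lambda_k\gamma_{m,k}=mN'_m\int_M\theta_h\,\omega^n$, by the
independence of the metric shown above. From this we subtract (4.3). Since
$\int_M(\dv Y)\,\omega^n=0$, and since
$\sum_kn_k\lambda_k(\gamma_{m,k}-1)=Q_m$ by (3.2), the result is
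$$
Q_m\;=\;\int_M(m\theta_h-\dv Y)\,(N'_m-B_m)\,\omega^n.
\leqno{(4.5)}
$$

\medskip\noindent
{\em Step $2$: The upper bound.}
We claim that
$$
B_m\;\leq\;m^n/n!+O(m^{n-1})\qquad\text{uniformly on }M.
\leqno{(4.6)}
$$
Starting from finitely many charts and making affine changes of coordinates, we
find $\varepsilon>0$ with the following property. Every $x\in M$ is the center of
a coordinate ball $\{|z|\leq\varepsilon\}$, with a frame $\ell$, such that
$\phi(0)=0$, $\phi_{i\bar j}(0)=\delta_{ij}$, and the $C^4$-norms of $\phi$ and
$\eta:=\log\det(\phi_{i\bar j})$ are bounded independently of $x$. On this ball
$\omega^n=n!\,\pi^{-n}e^{\eta}\,dv$, where $dv$ is the Lebesgue measure.

Averaging over the circle $\{\zeta z\,;\,|\zeta|=1\}$ kills every monomial
$z^{\alpha}\bar z^{\beta}$ with $|\alpha|\neq|\beta|$. By Taylor's formula, the
average of $m\phi-\eta$ is therefore at most $m|z|^2+R$, where
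$R:=C_3(m|z|^4+|z|^2)$. For $s=f\ell^m\in V_m$, the average of $\log|f|^2$ is at
least $\log|f(0)|^2$. By Jensen's inequality, the average of
$|f|^2e^{-m\phi+\eta}$ is then at least $|f(0)|^2e^{-m|z|^2}(1-R)$. Hence
\begin{align*}
\int_M|s|^2_h\,\omega^n\;
&\geq\;\frac{n!}{\pi^n}\,|s(x)|_h^2\int_{|z|\leq\varepsilon}e^{-m|z|^2}(1-R)\,dv\\
&=\;\frac{n!}{m^n}\,\{1+O(1/m)\}\,|s(x)|_h^2.
\end{align*}
This proves (4.6), because $B_m(x)$ is the maximum of $|s(x)|_h^2$ over the
sections of $L^2$-norm one.

By (4.6), the function $B_m-N'_m$ is bounded above by $O(m^{n-1})$. Its integral
is zero, so that its $L^1$-norm is twice that of its positive part, and is
$O(m^{n-1})$. Now (4.2) and (4.5) give
$$
Q_m\;\leq\;C_4\,m^n\,\|Y\|.
\leqno{(4.7)}
$$

\medskip\noindent
{\em Step $3$: The lower bound.}
Choose eigenvectors $u,u'\in V_1$ of $\rho_1(Y)$ whose eigenvalues $b,b'$ satisfy
$|b-b'|=\|Y\|$, and put $p:=\lfloor m/2\rfloor$. Let $\mu_1,\dots,\mu_{N_{m-p}}$
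be the eigenvalues of $\rho_{m-p}(Y)$. Multiplication by $u^p$ embeds $V_{m-p}$
in $V_m$ and adds $pb$ to each eigenvalue. Thus the numbers $\mu_i+pb$ occur,
with multiplicities, among the eigenvalues of $\rho_m(Y)$, and so do the numbers
$\mu_i+pb'$. Since $Q_m=\sum_kn_k|\lambda_k-c_m|^2$, we obtain
$$
2Q_m\;\geq\;\sum_i\left(|\mu_i+pb-c_m|^2+|\mu_i+pb'-c_m|^2\right)
\;\geq\;\tfrac12\,N_{m-p}\,p^2\,\|Y\|^2,
$$
and therefore
$$
Q_m\;\geq\;C_5\,m^{n+2}\,\|Y\|^2.
\leqno{(4.8)}
$$

\medskip
Comparing (4.7) with (4.8), we see that $\|Y_m\|=O(1/m^2)$. Finally, let
$0\neq s\in V(\chi_k)$, and evaluate (4.1) at a maximum point $x$ of $|s|_h$.
This gives $\lambda_k=m\,\theta_h(x)$. By (4.2), every $\lambda_k$, and hence also
their mean $c_m$, has absolute value at most $C_2m\|Y_m\|$. Then by (3.2),
$$
|\gamma_{m,k}-1|\;\leq\;2C_2\,m\,\|Y_m\|\;=\;O(1/m),
\leqno{(4.9)}
$$
which is (1.3).

\section{The expansion (1.4) and Corollary B}

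\noindent
{\em Proof of $(1.4)$}: Define real-valued functions and vector fields by
$$
f_m:=-m^{1-n}\sum_k(\gamma_{m,k}-1)\,\gamma_{m,k}\,B_{m,k}(\omega_m),
\qquad X_m:=-2\pi\,m^{2-n}N'_m\,Y_m.
$$
By (3.2) and (4.4), we have $f_m=-m^{1-n}N'_m\,(m\theta_{h_m}-c_m)$, so that
$i_{X_m}\omega_m=\sqrt{-1}\,\bar\partial f_m$ by (4.1). By (1.3), we also have
$|f_m|\leq C_1m^{-n}N'_m=O(1)$. Now multiply the identity
$1=\gamma-(\gamma-1)\gamma+(\gamma-1)^2$, for $\gamma=\gamma_{m,k}$, by
$B_{m,k}(\omega_m)$, and sum over $k$. This yields
$$
B^{\bullet}_m(\omega_m)\;=\;N'_m+f_m\,m^{n-1}
+\sum_k(\gamma_{m,k}-1)^2B_{m,k}(\omega_m).
\leqno{(5.1)}
$$
For $m\gg1$, all weights exceed $1/2$. The last sum then lies between $0$ and
$2C_1^2m^{-2}N'_m=O(m^{n-2})$, and the proof of Theorem A is complete. \qed

\medskip\noindent
{\em Proof of Corollary B}: Let $S$ be the scalar curvature of the fixed metric
$\omega$, and $\bar S$ its mean. By \cite{Ze} and \cite{L}, we have
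$B_m=m^n/n!+\kappa S\,m^{n-1}+O(m^{n-2})$ uniformly on $M$, where $\kappa>0$ is a
normalizing constant. Subtracting the mean gives
$$
B_m-N'_m\;=\;\kappa\,(S-\bar S)\,m^{n-1}+O(m^{n-2}).
$$
Up to a nonzero constant factor, $\mathcal F_1(Y)$ is
$\int_M\theta_h\,(S-\bar S)\,\omega^n$ (cf.~\cite{F}). Since this vanishes, (4.2)
and (4.5) give $Q_m\leq C_6\,m^{n-1}\|Y_m\|$. Hence $\|Y_m\|=O(1/m^3)$ by (4.8),
and $\gamma_{m,k}=1+O(1/m^2)$ by the inequality in (4.9). Consequently,
$$
B_m^{\bullet}(\omega_m)\;=\;\{1+O(1/m^2)\}\,B_m^{\circ}(\omega_m)
\;=\;N'_m+O(m^{n-2}).
$$
This proves the corollary. \qed

\end{document}
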